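\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qal}{\overline{\mathbb{Q}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
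\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Galois orbits of isogeny relations in families of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC\subseteq Y(1)^2$ be a non-special curve defined over a number field. It has about $N$ points whose coordinates are linked by a cyclic isogeny of degree $N$, and the isogeny estimates give each of them at best about $N^{1/2}$ conjugates. Assuming the generalized Riemann hypothesis, we prove that on average over $N$ these points form at most $(\log N)^{3+o(1)}$ Galois orbits. Hence almost all of them have degree at least $N/(\log N)^4$, which is optimal up to the logarithm. No condition is imposed on the degrees of the coordinates of $\cC$ or on its points at infinity. We deduce the Lang--Trotter upper bound for pairs of elliptic curves, up to logarithms, on average in any one-parameter family.
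\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $Y(1)=\mathbb{A}^1$ be the $j$-line. For $N\geq 1$, let $Y_0(N)\subseteq Y(1)^2$ be the zero set of the modular polynomial $\Phi_N(U,V)$, whose points are the pairs of elliptic curves linked by a cyclic isogeny of degree $N$. We call these curves \emph{modular}. A curve is \emph{special} if it is modular, or if it is a horizontal or vertical line whose constant coordinate is a singular modulus.

Fix an irreducible curve $\cC\subseteq Y(1)^2$ which is defined over a number field $k$ and is not modular. It parametrizes two families of elliptic curves which are not isogenous, but which become isogenous at each point of the finite sets $\cC\cap Y_0(N)$. By B\'ezout's theorem, such a set has $O(N\log\log N)$ points.

\begin{definition}
An \emph{isogeny point} is a point of $\cC\cap Y_0(N)$ for some $N$, and the least such $N$ is its \emph{level}. We write $\nu_{\cC}(N)$ for the number of orbits of $\Gal(\Qal/k)$ on $\cC\cap Y_0(N)$.
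\end{definition}

For example, if $\cC$ is the line $U+V=1$ and $k=\Q$, then $\nu_{\cC}(N)$ is the number of distinct irreducible factors of $\Phi_N(t,1-t)$ in $\Q[t]$.

The size of these orbits is the main arithmetic question in problems of unlikely intersections involving isogenies. One expects the orbits to be few, so that a point $\cc$ of level $N$ has degree $D=[k(\cc):k]$ close to $N$. The standard lower bounds for $D$ come from the isogeny estimate of Masser and W\"ustholz \cite{MW90}, which in the form of Gaudron and R\'emond \cite[Th\'eor\`eme 1.4]{GR14} reads
\begin{equation}\label{eq:GR}
N\ll D^2\max\{h(\cc),\log D,1\}^2 .
\end{equation}
Habegger \cite{Hab10} conjectured that $h(\cc)\ll\log 2N$ on a non-special curve, and proved this when $\cC$ is asymmetric, that is, when its two coordinates have different degrees. For asymmetric curves one gets $D\gg_{\eps} N^{1/2-\eps}$. This is the bound behind the finiteness theorems of Habegger and Pila \cite{HP12} and of Ferrigno \cite{Fer24}. Other positive powers of $N$ have been obtained with $G$-functions, by Daw and Orr \cite{DO25} under a condition at the boundary and by Papas \cite{Pap26} for points of $Y(1)^3$ satisfying two isogeny relations. A proof of the Zilber--Pink conjecture itself has recently been announced \cite{Ope26}. That conjecture does not describe the sets $\cC\cap Y_0(N)$, which are likely intersections.

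An argument which passes through \eqref{eq:GR} stops at the exponent $1/2$, even if Habegger's conjecture is granted. Correspondingly, for a non-special curve it gives $\nu_{\cC}(N)\ll_{\eps}N^{1/2+\eps}$. Our main result replaces this power of $N$ by a power of $\log N$, on average. By GRH we mean the Riemann hypothesis for the Dedekind zeta functions of all number fields.

\begin{theorem}\label{thm:main}
Assume GRH. Let $\cC\subseteq Y(1)^2$ be an irreducible curve, defined over a number field $k$, which is not modular. Then
\[
\sum_{N\leq X}\nu_{\cC}(N)\ll X(\log X)^3\log\log X .
\]
\end{theorem}

Thus, for any $A>0$, we have $\nu_{\cC}(N)\leq(\log X)^{A+4}$ for all $N\leq X$ with $O(X(\log X)^{-A})$ exceptions. Taking $A=2$ covers almost all prime levels as well. In terms of degrees, we reach the exponent $1$.

\begin{theorem}\label{thm:degrees}
Assume GRH, and let $\cC$ be as above and not special. Let $\Sigma(X)$ be the set of its isogeny points of level at most $X$. Then $X^2\ll\#\Sigma(X)\ll X^2$ and, uniformly for $D\geq1$,
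\[
\#\{\cc\in\Sigma(X):[k(\cc):k]\leq D\}\ll DX(\log X)^3\log\log X .
\]
In particular, all but a proportion $O(\log\log X/\log X)$ of the points $\cc\in\Sigma(X)$ satisfy
\[
\frac{X}{(\log X)^4}\leq[k(\cc):k]\ll X\log\log X .
\]
\end{theorem}

The first and last assertions show that Theorem \ref{thm:main} is also optimal up to logarithms.

Theorem \ref{thm:main} has a counterpart over finite fields. Two random elliptic curves over $\F_p$ have the same number of points with probability about $p^{-1/2}$, so this should happen at about $p^{1/2}$ points of a curve. That is the size of the error term in Weil's bound, so the Chebotarev theorem over $\F_p$ does not give such an estimate directly.

\begin{theorem}\label{thm:LT}
Assume GRH. Let $G\in\Z[U,V]$ be irreducible and non-constant, with $G\neq\pm\Phi_N$ for all $N$. Let $I(p)$ be the number of zeros $(u,v)\in\F_p^2$ of $G$ such that $u$ and $v$ are the $j$-invariants of two elliptic curves over $\F_p$ with the same number of points. Then
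\[
\sum_{p\leq Y}I(p)\ll Y^{3/2}(\log Y)^2\log\log Y .
\]
\end{theorem}

\begin{corollary}\label{cor:LT}
Assume GRH. Let $\mathcal E_1,\mathcal E_2$ be elliptic curves over $\Q(t)$ which are not geometrically isogenous and whose $j$-invariants are not both constant. If both specialize to elliptic curves at $t\in\Z$, let $\pi_t(Y)$ be the number of primes $p\leq Y$ at which the two specializations have good reduction and the same number of points. Then, for $T\geq Y$,
\[
\frac1T\sum_{|t|\leq T}\pi_t(Y)\ll Y^{1/2}(\log Y)^2\log\log Y .
\]
\end{corollary}

The heuristic of Lang and Trotter \cite{LT76} suggests the order $Y^{1/2}/\log Y$. Averages of this kind over the family of all pairs of curves are studied in \cite{AP19}. Daw and Papas \cite{DP26} found a link in the opposite direction, from conjectures of Lang--Trotter type to unlikely intersections.

\begin{remark}
The results have two limitations. First, they are conditional. Yap \cite{Yap26} reports a proof of a generalized Riemann hypothesis by Alp\"oge and Claude. We have not examined that work or its scope, and we keep GRH as a hypothesis. It is used only in Lemma \ref{lem:PIT}. Second, they are averages. They allow a few small orbits at each level, so they prove neither Habegger's conjecture nor the irreducibility of $\cC\cap Y_0(N)$.
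\end{remark}

The proof does not use transcendence theory or o-minimality. It starts from the fact that the number of Galois orbits of a finite scheme is the average number of its points modulo $p$. Under GRH this was used by Weinberger \cite{Wei84} to count factors of polynomials, and by Breuillard and Varj\'u \cite{BV19} to prove that random polynomials are irreducible. We have no independent way of counting our points modulo $p$. We compare two scales instead, using the following two observations.

The first concerns discriminants. The general bound for the logarithm of the discriminant of a polynomial such as $\Phi_N(t,1-t)$ is $N^{2+o(1)}$. But most of this discriminant comes from the nodes of the plane curve $Y_0(N)$, and does not cause ramification. For the fields generated by the roots we prove the bound $N^{1+o(1)}$. Under GRH, the orbits of level about $X$ can therefore be counted with primes of size about $X^2$.

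The second concerns a fixed prime $p$. The homomorphisms between two isogenous elliptic curves over $\F_p$ form a lattice of rank two, which contains an isogeny of degree $O(\sqrt p)$. So the number of isogenies of degree at most $X$ grows at most linearly in $X$, once $X$ exceeds $\sqrt p$.

The two ranges meet at $p\approx X^2$. We take $p$ slightly smaller than $X^2$, and find that the average number of orbits grows very little when $X$ is doubled. Iterating gives the theorem.

Implied constants depend at most on $\cC$ and $k$ (or on $G$, or on $\mathcal E_1,\mathcal E_2$), unless a subscript indicates otherwise. Estimates in $N$ hold for all $N\geq1$ from Section \ref{sec:prelim} on, and estimates in $X$ or $Y$ hold when these are large. The letter $p$ denotes a prime.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modular polynomials}
We write $\omega(N)$ for the number of primes dividing $N$, $\sigma(N)$ for the sum of its divisors, and $\psi(N)=N\prod_{p\mid N}(1+1/p)$. Thus $\sigma(N)=\sum_{d^2\mid N}\psi(N/d^2)$. For a polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients.

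The polynomial $\Phi_N\in\Z[U,V]$ is monic in $U$, has degree $\psi(N)$ in each variable, and is symmetric up to sign. It is absolutely irreducible, and it stays so modulo every $p\nmid N$ by a theorem of Igusa \cite{Igu59}. Cohen \cite{Coh84} proved that
\begin{equation}\label{eq:cohen}
\log\|\Phi_N\|\ll\psi(N)\log2N .
\end{equation}

Let $G\in\Z[U,V]$ be an irreducible polynomial vanishing on $\cC$. It is not divisible by any $\Phi_N$. Define
\[
R_N(V)=\Res_U(\Phi_N,G)=\prod_{\Phi_N(u,V)=0}G(u,V)\in\Z[V].
\]

\begin{lemma}\label{lem:resultant}
We have $R_N\neq0$, $\deg R_N\ll\psi(N)$ and $\log\|R_N\|\ll\psi(N)\log2N$. There is a constant $p_0\geq3$ such that $R_N\not\equiv0\pmod p$ whenever $p\geq p_0$ and $p\nmid N$.
\end{lemma}

\begin{proof}
The resultant is non-zero because $\Phi_N$ is irreducible and does not divide $G$. The Sylvester matrix has $\deg_UG$ rows of coefficients of $\Phi_N$ and $\psi(N)$ rows of coefficients of $G$. This gives the bound for the degree, and $\|R_N\|\leq\|\Phi_N\|^{\deg_UG}\|G\|^{\psi(N)}$, to which we apply \eqref{eq:cohen}.

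If $p\nmid N$ and $R_N\equiv0\pmod p$, then $\Phi_N$ divides $G$ modulo $p$, by Igusa's theorem. As $G$ is primitive, this forces $\psi(N)\leq\deg_UG$. There are finitely many such $N$, and each excludes finitely many $p$.
\end{proof}

\subsection{Isogenies between Legendre curves}
We need a smooth model of $Y_0(N)$ whose points are isogenies, rather than isomorphism classes of them. Let $E_\mu$ be the curve $y^2=x(x-1)(x-\mu)$ over
\[
\cY=\Spec\Z\Big[\frac12,\mu,\frac1{\mu(\mu-1)}\Big],
\]
and let $J(\mu)=2^8(\mu^2-\mu+1)^3\mu^{-2}(\mu-1)^{-2}$ be its $j$-invariant.

Let $\cH_N$ be the $\Z[1/2N]$-scheme of triples $(\lambda,\mu,\phi)$, where $\lambda$ and $\mu$ are points of $\cY$ and $\phi:E_\mu\to E_\lambda$ is an isogeny of degree $N$, not necessarily cyclic. The map
\[
\mu:\cH_N\longrightarrow\cY_{\Z[1/2N]}
\]
is finite \'etale of degree $12\sigma(N)$. Indeed, the kernel of $\phi$ is one of the $\sigma(N)$ subgroups of order $N$ of the \'etale group scheme $E_\mu[N]$. An isomorphism from the quotient $y^2=(x-e_1)(x-e_2)(x-e_3)$ to a Legendre curve is then given by an ordering of the $e_i$ and a square root of $e_2-e_1$ (see \cite[Section 2.2]{KM85}). Passing to the dual isogeny is an automorphism of $\cH_N$ which exchanges $\lambda$ and $\mu$.

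The four functions
\begin{equation}\label{eq:units}
\lambda,\quad 1-\lambda,\quad \mu,\quad 1-\mu
\end{equation}
are units on $\cH_N$. The function
\[
F=G(J(\lambda),J(\mu))
\]
is a Laurent polynomial in them, with integer coefficients, which does not depend on $N$. Let $Z_N\subseteq\cH_N$ be its zero scheme. Every isogeny is a cyclic isogeny composed with multiplication by a unique integer $d\geq1$. So the norm of $F$ along the map $\mu$ is
\begin{equation}\label{eq:norm}
\prod_{d^2\mid N}R_{N/d^2}(J(\mu))^{12}.
\end{equation}
By Lemma \ref{lem:resultant}, the set $Z_N(\Qal)$ is finite, and so is $Z_N(\overline{\F}_p)$ when $p\geq p_0$ and $p\nmid N$.

Let $\nu(N)$ be the number of orbits of $\Gal(\Qal/\Q)$ on $Z_N(\Qal)$. We choose a point $z$ in each orbit and call the resulting $\nu(N)$ number fields $\Q(z)$ the \emph{fields of $Z_N$}. Every point of $\cC\cap Y_0(N)$ is the image of a point of $Z_N(\Qal)$ under $(J(\lambda),J(\mu))$, so
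\begin{equation}\label{eq:nuC}
\nu_{\cC}(N)\leq[k:\Q]\,\nu(N).
\end{equation}

\subsection{Heights}
Let $h$ be the absolute logarithmic Weil height. For each place $v$ of $\Q$ we fix an embedding of $\Qal$ in $\CC_v$, with the usual absolute value. For $z\in Z_N(\Qal)$, let $m_z\geq1$ be the order of vanishing of $F$ at $z$, and put
\[
\Lambda_v(z)=\max_u\big|\log|u(z)|_v\big|,
\]
where $u$ runs over the functions \eqref{eq:units}. Sums over $z$ are over $Z_N(\Qal)$, unless stated otherwise.

\begin{lemma}\label{lem:heights}
We have
\[
\sum_zm_z\ll\sigma(N)\qquad\text{and}\qquad\sum_v\sum_zm_z\Lambda_v(z)\ll\sigma(N)\log2N .
\]
\end{lemma}

\begin{proof}
The order of \eqref{eq:norm} at $\mu_0\neq0,1$ is the sum of the $m_z$ with $\mu(z)=\mu_0$. Since $J$ has degree $6$, Lemma \ref{lem:resultant} gives the first bound.

The heights of the roots of a non-zero $R\in\Z[V]$, counted with multiplicity, add up to at most the logarithm of its Mahler measure, hence to at most $\log\|R\|$. As $h(\mu_0)\ll h(J(\mu_0))+1$, we get $\sum_zm_zh(\mu(z))\ll\sigma(N)\log2N$. The same holds for $\lambda$, by duality and the same argument for $G(V,U)$.

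Finally, the set $Z_N(\Qal)$ and the multiplicities are Galois invariant. So for each $u$ in \eqref{eq:units} we have $\sum_v\sum_zm_z\big|\log|u(z)|_v\big|=2\sum_zm_zh(u(z))$, and the second bound follows.
\end{proof}

\subsection{Analytic functions}
We will estimate the branches of $\lambda$, as a function of $\mu$, with two classical results. The first is Schottky's theorem, in the form given by Ahlfors.

\begin{proposition}[\cite{Ahl38}]\label{prop:schottky}
If $f$ is holomorphic on the open unit disc and omits the values $0$ and $1$, then $\log|f(x)|\leq3\big(7+\max\{0,\log|f(0)|\}\big)$ for $|x|\leq1/2$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 3.1]{DR79}}]\label{prop:DR}
Let $P\in\CC_p[x,y]$ have degree $n\geq1$ in $y$. Suppose that the equation $P(x,y)=0$ has $n$ distinct locally analytic solutions $y(x)$ at every point of the disc $|x-x_0|_p<r$. Then the solutions at $x_0$ converge for $|x-x_0|_p<r/(np^{1/(p-1)})$, and in particular for $|x-x_0|_p<r/(2n)$.
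\end{proposition}

\section{The prime ideal theorem}

Fix a smooth function $w\geq0$ on $\R$ which is positive on $(1,4)$, vanishes elsewhere, and has integral $1$. For real numbers $a_p$ indexed by the primes, put
\[
\langle a_p\rangle_Y=\frac1Y\sum_pa_p\,w(p/Y)\log p .
\]
For a number field $K$, let $d_K$ be its discriminant and $b_K(p)$ the number of its prime ideals of norm $p$. The following estimate is standard. We recall the proof because the uniformity in $K$ is essential.

\begin{lemma}\label{lem:PIT}
Assume GRH. For every number field $K$ of degree $n$ and every $Y\geq2$,
\[
\langle b_K(p)\rangle_Y=1+O\Big(\frac{\log|d_K|+n}{\sqrt Y}\Big),
\]
where the implied constant depends only on $w$.
\end{lemma}

\begin{proof}
The Mellin transform $\widetilde w$ is entire, decays rapidly in vertical strips, and satisfies $\widetilde w(1)=1$. By Mellin inversion,
\[
\sum_{\mathfrak p}\sum_{j\geq1}w\big((\mathrm N\mathfrak p)^j/Y\big)\log\mathrm N\mathfrak p=-\frac1{2\pi i}\int_{\operatorname{Re}s=2}\frac{\zeta_K'}{\zeta_K}(s)\,\widetilde w(s)Y^s\,ds .
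\]
We move the contour to $\operatorname{Re}s=-1/2$. Both $|\zeta_K'/\zeta_K(-1/2+it)|$ and the number of non-trivial zeros with imaginary part in $[t,t+1]$ are $O(\log|d_K|+n\log(|t|+2))$, by \cite[Sections 5 and 6]{LO77}. The zero at $s=0$ has order less than $n$. Under GRH the sum is therefore $Y+O(\sqrt Y(\log|d_K|+n))$.

A non-zero term for which $(\mathrm N\mathfrak p)^j$ is not prime has $\mathfrak p\mid p$ with $p\leq2\sqrt Y$. Each such $p$ contributes $O(n\log p)$, so these terms contribute $O(n\sqrt Y)$ in total.
\end{proof}

\section{The main estimate}

In this section $p$ is an odd prime, and everything is unconditional. For $N\geq1$, let $n_N(p)$ be the number of triples $(\lambda,\mu,\phi)$ such that $\lambda,\mu\in\F_p\setminus\{0,1\}$, $F(\lambda,\mu)=0$, and $\phi:E_\mu\to E_\lambda$ is an isogeny of degree $N$ defined over $\F_p$. If $p\nmid N$, then $n_N(p)=\#Z_N(\F_p)$. For $X>0$ put
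\[
r_p(X)=\frac1X\sum_{N\geq1}n_N(p)e^{-N/X}.
\]
We show that this average is almost decreasing when $X$ is large compared with $\sqrt p$.

\begin{proposition}\label{prop:main}
For all $X>0$ and $T\geq\sqrt p/2$, we have
\[
r_p(2X)\leq r_p(X)+\frac{3T}X\,r_p(T).
\]
\end{proposition}

It matters that the coefficient of $r_p(X)$ is exactly $1$, because we will iterate this inequality about $\log X$ times. The proof uses the following lemma. It is well known, at least for ordinary curves (compare \cite{Kan11}), and we give an argument which covers all cases.

\begin{lemma}\label{lem:lattice}
Let $E$ and $E'$ be elliptic curves over $\F_p$ with the same number of points. Then $L=\Hom_{\F_p}(E,E')$ has rank $2$ and contains an isogeny of degree at most $\sqrt{4p/3}$.
\end{lemma}

\begin{proof}
Let $\pi,\pi'$ be the Frobenius endomorphisms and $a$ their common trace. Put $\delta=2\pi-a$ and $\delta'=2\pi'-a$. Both have square $a^2-4p$, which is negative since $p$ is prime.

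For a prime $\ell\neq p$, let $M=\Hom_{\Z_\ell}(T_\ell E,T_\ell E')$. For $\ell=p$, define $M$ in the same way with covariant Dieudonn\'e modules. Over the prime field these are free of rank $2$ over $\Z_p$, and their Frobenius and Verschiebung are linear. By Tate's theorem \cite{Tat66,WM71}, in both cases
\[
L_\ell:=L\otimes\Z_\ell=\{u\in M:\pi'u=u\pi\}.
\]
Since $\pi$ and $\pi'$ have the same separable characteristic polynomial, $L$ has rank $2$.

In symplectic bases, $M$ is the module of $2\times2$ matrices and the degree is the determinant. The bilinear form $\det(u+u')-\det u-\det u'$ is unimodular on $M$, and $L_\ell$ is saturated in $M$. So the dual lattice $L_\ell^*$ is the orthogonal projection of $M$ to $L_\ell\otimes\Q$. This subspace is the fixed space of the isometric involution $u\mapsto\delta'u\delta^{-1}$. Hence the projection of $u\in M$ is
\[
\tfrac12(u+\delta'u\delta^{-1})=(\pi'u+u\pi-au)\delta^{-1}\in L_\ell\,\delta^{-1}.
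\]
It follows that $[L_\ell^*:L_\ell]$ divides $4p-a^2$ for every $\ell$.

Write the degree on $L$ as a reduced form $Ax^2+Bxy+Cy^2$. We have shown that $4AC-B^2$ divides $4p-a^2$, and so $3A^2\leq4AC-B^2\leq4p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $S$ be the set of pairs $x=(\lambda,\mu)$ in $(\F_p\setminus\{0,1\})^2$ such that $F(x)=0$ and $L_x=\Hom_{\F_p}(E_\mu,E_\lambda)$ is non-zero. Isogenous curves have the same number of points, so each $L_x$ is a Euclidean lattice of rank $2$ for the norm $\sqrt{\deg}$. Put
\[
\theta_x(X)=\sum_{\phi\in L_x}e^{-\deg\phi/X},\qquad\text{so that}\qquad r_p(X)=\sum_{x\in S}\frac{\theta_x(X)-1}X .
\]
By Poisson summation, with $\xi$ running over the Euclidean dual of $L_x$,
\[
\frac{\theta_x(X)}X=\frac{\pi}{\operatorname{covol}L_x}\sum_\xi e^{-\pi^2X|\xi|^2}.
\]
This is a decreasing function of $X$, a familiar property of theta series (see \cite{Bos20}). Therefore
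\[
r_p(2X)\leq\sum_{x\in S}\Big(\frac{\theta_x(X)}X-\frac1{2X}\Big)=r_p(X)+\frac{\#S}{2X}.
\]
By Lemma \ref{lem:lattice}, each $L_x$ contains two non-zero elements $\pm\phi$ of degree at most $4T/\sqrt3$. Hence $\theta_x(T)-1\geq2e^{-4/\sqrt3}>1/6$. This gives $\#S\leq6Tr_p(T)$, and the proposition follows.
\end{proof}

\section{Arithmetic bounds}

This section is also unconditional. Let $K$ run over the $\nu(N)$ fields of $Z_N$, and put
\[
\dd_N=\prod_K|d_K|,\qquad b_N(p)=\sum_Kb_K(p),\qquad B_N=\sigma(N)\,\omega(2N)\log2N .
\]

\begin{proposition}\label{prop:disc}
We have
\[
\log\dd_N\ll B_N\qquad\text{and}\qquad\sum_{p\geq p_0,\ p\nmid N}|n_N(p)-b_N(p)|\log p\ll B_N .
\]
\end{proposition}

Both quantities are controlled by the primes at which two zeros of $F$ meet on $\cH_N$. Since $\cH_N$ is smooth, we can detect these primes with a derivative. For $z\in Z_N(\Qal)$, the function $\mu-\mu(z)$ is a local parameter at $z$, and we write
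\[
F=c(z)(\mu-\mu(z))^{m_z}+\text{higher order terms},\qquad c(z)\in\Qal^\times .
\]
The map $z\mapsto c(z)$ commutes with the Galois action, so $\prod_zc(z)\in\Q^\times$. We will estimate this number at every place and apply the product formula. The constants $\gamma_1,\gamma_2$ below depend only on $G$.

\begin{lemma}\label{lem:bad}
There is a constant $\gamma_1>0$ such that, for every place $v$ and every $z\in Z_N(\Qal)$,
\[
\log|c(z)|_v\leq\gamma_1m_z\big(\Lambda_v(z)+\log2N\big).
\]
\end{lemma}

\begin{proof}
Put $\mu_0=\mu(z)$, $\Lambda=\Lambda_v(z)$ and $r=\min\{|\mu_0|_v,|1-\mu_0|_v\}\geq e^{-\Lambda}$. The map $\mu$ is \'etale over the disc $|\mu-\mu_0|_v<r$. Let $\lambda(\mu)$ be the branch of $\lambda$ through $z$.

Suppose that $v$ is archimedean. The branch extends to the whole disc, on which the functions \eqref{eq:units} and their inverses omit $0$ and $1$. By Proposition \ref{prop:schottky}, we have $\log|F|\leq O(\Lambda+1)$ for $|\mu-\mu_0|\leq r/2$. Cauchy's inequality gives
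\[
\log|c(z)|\leq O(\Lambda+1)+m_z\log(2/r).
\]

Suppose now that $v=p$. The minimal polynomial of $\lambda(\mu)$ over $\CC_p(\mu)$ is separable, and it divides the characteristic polynomial of $\lambda$ on $\cH_N$. So it has degree at most $12\sigma(N)$ and, by \'etaleness, it has a full set of distinct analytic solutions at each point of the disc. By Proposition \ref{prop:DR}, the branch converges for $|\mu-\mu_0|_p<r'=r/(24\sigma(N))$.

The functions \eqref{eq:units} have no zeros on this smaller disc, because their inverses are integral over $\Q[\mu,1/(\mu(\mu-1))]$. Their absolute values are therefore constant on it, and $\log|F|_p\leq O(\Lambda)$ there. The $p$-adic Cauchy inequality gives
\[
\log|c(z)|_p\leq O(\Lambda)+m_z\log(1/r').
\]
In both cases the lemma follows from $r\geq e^{-\Lambda}$.
\end{proof}

We will use Lemma \ref{lem:bad} only at infinity and at the primes dividing $2N$. At the other primes we have a sharper bound.

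\begin{lemma}\label{lem:good}
There is a constant $\gamma_2>0$ such that, for each $p\nmid2N$, there is an integer $\delta_p\geq0$ with the following properties:
\begin{enumerate}
\item $\sum_z\log|c(z)|_p\leq-\delta_p\log p+\gamma_2\sum_zm_z\Lambda_p(z)$;
\item $\ord_p\dd_N\leq\delta_p$;
\item if $p\geq p_0$, then $|n_N(p)-b_N(p)|\log p\leq\delta_p\log p+\sum_z\Lambda_p(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\subseteq\CC_p$ be the ring of Witt vectors of $\overline{\F}_p$. We first divide $\cH_N(\CC_p)$ into residue discs.

For a point of $\cY(\overline{\F}_p)$, choose a lift $\mu_*\in W$ and put $t=\mu-\mu_*$. The pullback of $\cH_N$ to $\Spec W[[t]]$ is a disjoint union of copies of $\Spec W[[t]]$. We call them \emph{interior discs}. They correspond bijectively to the points of $\cH_N(\overline{\F}_p)$.

At the three remaining points of $\mathbb P^1(\overline{\F}_p)$, let $x$ be $\mu$, $1-\mu$ or $1/\mu$. The cover is tamely ramified along the divisor $x=0$ of $\Spec W[[x]]$, whose generic point has characteristic zero. By Abhyankar's lemma \cite[Expos\'e XIII, Section 5]{SGA1}, the pullback of $\cH_N$ to $\Spec W[[x]][1/x]$ is a disjoint union of schemes $\Spec W[[t]][1/t]$ with $t^e=x$ and $p\nmid e$. We call them \emph{cuspidal discs}.

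Every point of $\cH_N(\CC_p)$ lies in exactly one disc, and is determined there by its coordinate $t$, with $|t|_p<1$. Fix a disc. Let $z_1,\dots,z_q$ be the points of $Z_N(\Qal)$ in it, and put $t_i=t(z_i)$.

In an interior disc we have $F\in W[[t]]$, and we put $s=0$. In a cuspidal disc, each function in \eqref{eq:units} is a unit of $W[[t]][1/t]$, so it is a power of $t$ times a unit of $W[[t]]$. Since $F$ is a fixed Laurent polynomial in these functions, in both cases there is an integer $s\geq0$ such that
\[
f=t^sF\in W[[t]]\qquad\text{and}\qquad\log|t_i^{-s}|_p\ll\Lambda_p(z_i)\quad(1\leq i\leq q).
\]
We also have $\log|dt/d\mu|_p\leq\Lambda_p(z_i)$ at $z_i$. Indeed, $|dt/d\mu|_p$ equals $1$ in an interior disc, $|t|_p^{1-e}$ if $x=\mu$ or $x=1-\mu$, and $|t|_p^{1+e}$ if $x=1/\mu$.

By the Weierstrass preparation theorem, $f$ is the product of a power of $p$, a unit and a distinguished polynomial. The $t_i$ are the distinct roots of this polynomial, leaving out $0$ in a cuspidal disc. So the first non-zero Taylor coefficient of $f$ at $t_i$ has absolute value at most $\prod_{j\neq i}|t_i-t_j|_p$. To obtain $c(z_i)$, we multiply this coefficient by $t_i^{-s}(dt/d\mu)^{m_{z_i}}$. Thus
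\begin{equation}\label{eq:local}
\log|c(z_i)|_p\leq\sum_{j\neq i}\log|t_i-t_j|_p+\gamma_2m_{z_i}\Lambda_p(z_i).
\end{equation}
The polynomial $Q=\prod_i(t-t_i)$ lies in $W[t]$ and is congruent to $t^q$ modulo $p$. We define
\[
\delta_p=\sum\ord_p\disc Q,
\]
where the sum is over the discs with $q\geq1$. Adding up \eqref{eq:local} proves (1).

The product of the rings $W[t]/(Q)$ is an order in the $W[1/p]$-algebra $\prod_KK\otimes_{\Q}W[1/p]$. The maximal order of this algebra is $\prod_K\mathcal O_K\otimes_{\Z}W$. Comparing discriminants proves (2).

For (3), note first that the trace form of $\overline{\F}_p[t]/(t^q)$ has rank at most $1$. Hence
\begin{equation}\label{eq:q-1}
\ord_p\disc Q\geq q-1 .
\end{equation}
The number $b_N(p)$ counts the orbits of $\Gal(\overline{\Q}_p/\Q_p)$ on $Z_N(\Qal)$ whose local field has residue field $\F_p$. If such an orbit lies in cuspidal discs, then the norm to $\Q_p$ of $\mu(z)$ or of $1-\mu(z)$ is not a unit. So the sum of $\Lambda_p(z)$ over the orbit is at least $\log p$, and there are at most $\sum_z\Lambda_p(z)/\log p$ orbits of this kind.

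Every other orbit counted by $b_N(p)$ lies in the interior disc of a point of $Z_N(\F_p)$. In such a disc $F$ vanishes modulo $p$ at $t=0$, but not identically, since $p\geq p_0$. So $q\geq1$. If $q=1$, then $z_1$ is defined over $\Q_p$, and the disc contributes $1$ to both $n_N(p)$ and $b_N(p)$. If $q\geq2$, it contributes $1$ to $n_N(p)$ and between $0$ and $q$ to $b_N(p)$. The difference is at most $q-1$ in absolute value, and \eqref{eq:q-1} proves (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
We apply the product formula to $\prod_zc(z)$, using Lemma \ref{lem:bad} at infinity and at the primes dividing $2N$, and Lemma \ref{lem:good}(1) elsewhere. Together with Lemma \ref{lem:heights}, this gives
\begin{equation}\label{eq:delta}
\sum_{p\nmid2N}\delta_p\log p\ll\sum_v\sum_zm_z\Lambda_v(z)+\omega(2N)\log(2N)\sum_zm_z\ll B_N .
\end{equation}
The second assertion follows from \eqref{eq:delta}, Lemma \ref{lem:good}(3) and Lemma \ref{lem:heights}.

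By Lemma \ref{lem:good}(2), the primes $p\nmid2N$ contribute $O(B_N)$ to $\log\dd_N$. For any number field $K$ of degree $n$ and any $p$, we have
\[
(\ord_pd_K)\log p\leq n\log p+n\log n
\]
by \cite[Proposition 3]{Ser81}. The degrees of the fields of $Z_N$ add up to $O(\sigma(N))$. So each prime dividing $2N$ contributes $O(\sigma(N)\log2N)$, which proves the first assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

From now on we assume GRH. In view of \eqref{eq:nuC}, it is enough to prove that
\begin{equation}\label{eq:goal}
\sum_{N\leq X}\nu(N)\ll X(\log X)^3\log\log X .
\end{equation}
Put
\[
r(X)=\frac1X\sum_{N\geq1}\nu(N)e^{-N/X}.
\]
The series converges because $\nu(N)\ll\sigma(N)$, and the left-hand side of \eqref{eq:goal} is at most $eXr(X)$.

We first compare $r(X)$ with the average of $r_p(X)$. Let $Y\geq p_0$ and $N<Y$, so that no prime with $w(p/Y)\neq0$ divides $2N$. We apply Lemma \ref{lem:PIT} to each field of $Z_N$ and add the results. By the two parts of Proposition \ref{prop:disc},
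\begin{equation}\label{eq:single}
\langle n_N(p)\rangle_Y=\langle b_N(p)\rangle_Y+O\Big(\frac{B_N}Y\Big)=\nu(N)+O\Big(\frac{B_N}{\sqrt Y}\Big).
\end{equation}
We have $\sum_{N\leq x}(\sigma(N)/N)^2\ll x$ and $\sum_{N\leq x}\omega(2N)^2\ll x(\log\log x)^2$. By the Cauchy--Schwarz inequality and partial summation,
\begin{equation}\label{eq:sumB}
\sum_{N\geq1}B_Ne^{-N/X}\ll X^2\log X\log\log X .
\end{equation}
For $N\geq Y$ trivial bounds suffice. A lattice of rank $2$ whose non-zero vectors have length at least $1$ has $O(N)$ vectors of length $\sqrt N$, so $n_N(p)\ll p^2N$. Thus $\nu(N)$ and $\langle n_N(p)\rangle_Y$ are both $O(N^3)$. If $X\leq Y^{2/3}$, then $\sum_{N\geq Y}N^3e^{-N/X}\ll1/Y$. We conclude from \eqref{eq:single} and \eqref{eq:sumB} that
\begin{equation}\label{eq:compare}
\langle r_p(X)\rangle_Y=r(X)+O\Big(\frac{X\log X\log\log X}{\sqrt Y}\Big)
\end{equation}
whenever $X$ is large and $X\leq Y^{2/3}$.

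Now let $m$ be a large integer, and choose
\[
X=2^m,\qquad T=\frac X{6m},\qquad Y=T^2 .
\]
Then $T<X<2X\leq Y^{2/3}$, so \eqref{eq:compare} holds at each of $T$, $X$ and $2X$, with error $O(m^2\log m)$. Every prime with $w(p/Y)\neq0$ satisfies $T\geq\sqrt p/2$. We may therefore average Proposition \ref{prop:main} over $p$, and we obtain
\begin{equation}\label{eq:recursion}
r(2^{m+1})\leq r(2^m)+\frac{r(T)}{2m}+O(m^2\log m).
\end{equation}

Let $M_m=\max_{0\leq j\leq m}r(2^j)$. The function $Xr(X)$ is non-decreasing, so comparing $T$ with the next power of $2$ gives $r(T)\leq2M_m$. By \eqref{eq:recursion},
\[
M_{m+1}\leq\Big(1+\frac1m\Big)M_m+O(m^2\log m),
\]
which we rewrite as
\[
\frac{M_{m+1}}{m+1}\leq\frac{M_m}m+O(m\log m).
\]
Summing over $m$ gives $M_m\ll m^3\log m$. Hence $r(X)\ll(\log X)^3\log\log X$ for all large $X$. This proves \eqref{eq:goal} and Theorem \ref{thm:main}. \qed

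\section{Proofs of Theorems \ref{thm:degrees} and \ref{thm:LT}}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
By B\'ezout's theorem, $\#(\cC\cap Y_0(N))\ll\psi(N)$. This gives $\#\Sigma(X)\ll X^2$, and $[k(\cc):k]\ll X\log\log X$ for $\cc\in\Sigma(X)$. The number of points of $\Sigma(X)$ of degree at most $D$ is at most $D\sum_{N\leq X}\nu_{\cC}(N)$, which we bound by Theorem \ref{thm:main}. It remains to show that $\#\Sigma(X)\gg X^2$, since the last assertion then follows by taking $D=X/(\log X)^4$.

We may assume that the second coordinate is not constant on $\cC$. Let $\mathbb H$ be the upper half-plane. There are a disc $\Delta\subseteq\mathbb H$ on which the modular function $j$ is injective, and a holomorphic map $f:\Delta\to\mathbb H$, such that $(j(f(\tau)),j(\tau))\in\cC$ for all $\tau\in\Delta$. Fix $\tau_0\in\Delta$. Infinitely many $g_0\in\mathrm{SL}_2(\R)$ send $\tau_0$ to $f(\tau_0)$, so we can choose one for which $g_0\tau-f(\tau)$ is not identically zero. By Rouch\'e's theorem, $g_0$ has a neighbourhood $\Omega$, which we take to be a ball in the space of real matrices, such that every $g\in\Omega$ has $0<\det g<2$ and $g\tau=f(\tau)$ has a solution $\tau_g\in\Delta$.

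The ball $\sqrt{X/2}\,\Omega$ contains $\gg X^2$ primitive integer matrices $g$. Each of them gives a point $(j(g\tau_g),j(\tau_g))$ of $\Sigma(X)$. If $g\neq\pm g'$ give the same point, then $\tau_g=\tau_{g'}$ is fixed by the non-scalar rational matrix $g^{-1}g'$, so both coordinates are singular moduli. By Andr\'e's theorem \cite{And98}, a non-special curve has finitely many such points. For a fixed $\tau$, the real matrices with $g\tau=f(\tau)$ lie in a plane, so each of these points accounts for $O(X)$ of our matrices. Every other point accounts for at most two. Hence $\#\Sigma(X)\gg X^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LT}]
After exchanging the variables, we may assume that $\deg_UG\geq1$. We apply the previous sections to a geometric component $\cC$ of $G=0$. Since $G$ is irreducible, its coefficients in $\Q[V]$ are coprime. So for large $p$, each $v\in\F_p$ is the second coordinate of at most $\deg_UG$ zeros of $G$.

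Let $Y$ be large, let $Y<p<4Y$, and let $(u,v)$ be counted by $I(p)$. By Lemma \ref{lem:lattice}, an $\F_p$-isogeny of least degree between the two curves has degree $N\leq3\sqrt Y<p$. It is cyclic, by minimality. So $\Phi_N(u,v)=0$, and $v$ is a root of $R_N$ modulo $p$. By Lemma \ref{lem:resultant}, $v$ is then a root modulo $p$ of a non-constant irreducible factor $P\in\Z[V]$ of $R_N$.

Let $K_P$ be the field generated by a root of $P$. By Hensel's lemma, $P$ has at most $b_{K_P}(p)$ simple roots in $\F_p$. It has at most $\ord_p\Res(P,P')$ multiple roots, because their number is at most the corank of the Sylvester matrix modulo $p$. Therefore
\begin{equation}\label{eq:Ip}
I(p)\ll\sum_{N\leq3\sqrt Y}\ \sum_{P\mid R_N}\big(b_{K_P}(p)+\ord_p\Res(P,P')\big),
\end{equation}
where $P$ runs over the distinct factors, up to sign.

By \eqref{eq:norm}, each $P$ has a root $J(\mu(z))$ with $z\in Z_N(\Qal)$, and distinct factors come from distinct Galois orbits. So there are at most $\nu(N)$ factors. Moreover $K_P$ embeds in $\Q(z)$, so the product of the $|d_{K_P}|$ is at most $\dd_N$. Lemma \ref{lem:PIT} and Proposition \ref{prop:disc} give
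\[
\sum_{P\mid R_N}\langle b_{K_P}(p)\rangle_Y\leq\nu(N)+O(B_N/\sqrt Y).
\]
Next, the product of the $\|P\|$ is at most $2^{\deg R_N}\|R_N\|$, by multiplicativity of the Mahler measure. Lemma \ref{lem:resultant} then gives
\[
\sum_{P\mid R_N}\langle\ord_p\Res(P,P')\rangle_Y\ll\frac1Y\sum_{P\mid R_N}\log|\Res(P,P')|\ll\frac{\psi(N)^2\log2N}Y .
\]
We insert these bounds in \eqref{eq:Ip} and use \eqref{eq:goal} and \eqref{eq:sumB}. The result is
\[
\langle I(p)\rangle_Y\ll\sqrt Y(\log Y)^3\log\log Y .
\]
Since $w$ is bounded below on $[3/2,3]$, the sum of $I(p)$ over $3Y/2<p\leq3Y$ is $O(Y^{3/2}(\log Y)^2\log\log Y)$. Summing over dyadic intervals completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LT}]
Let $j_1,j_2\in\Q(t)$ be the two $j$-invariants, and let $G\in\Z[U,V]$ be an irreducible polynomial with $G(j_1,j_2)=0$. It satisfies the hypotheses of Theorem \ref{thm:LT}. For large $p$, the reduction of $t\mapsto(j_1(t),j_2(t))$ has boundedly many poles and fibres of bounded size. So the integers $t$ for which $p$ is counted by $\pi_t(Y)$ lie in $O(I(p)+1)$ classes modulo $p$. As $p\leq T$, each class contains $O(T/p)$ integers with $|t|\leq T$. Hence
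\[
\frac1T\sum_{|t|\leq T}\pi_t(Y)\ll\sum_{p\leq Y}\frac{I(p)+1}p,
\]
and the corollary follows from Theorem \ref{thm:LT} by partial summation.
\end{proof}

\end{document}
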